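\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WWW}{\mathbb{W}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OSP}{\mathcal{OSP}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\rd}{\mathrm{read}}
\DeclareMathOperator{\ann}{ann}
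\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\grFrob}{grFrob}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\bars}{bar}
\DeclareMathOperator{\iDes}{iDes}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rib}{rib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Deformations and Schur Expansions of Superspace Duality Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality module $\WWW_{n,k,s}$ is the quotient of rank $n$ superspace by the annihilator of a superspace Vandermonde. Rhoades and Wilson expanded its bigraded Frobenius image in quasisymmetric functions when $k\geq s$, and asked for the Schur expansion. We give a positive formula for this Schur expansion in terms of standard Young tableaux. We also remove the hypothesis $k \geq s$ from their theorem, using a version of orbit harmonics for superspace. Finally, for $k\geq s$ we identify $\WWW_{n,k,s}$ with the cohomology ring of a closed manifold of factorizations into unitary reflections.
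\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, consider the {\em superspace} ring
\[
\Omega_n:=\QQ[x_1,\dots,x_n]\otimes\wedge\{\theta_1,\dots,\theta_n\}.
\]
It is bigraded by $x$-degree and $\theta$-degree, and $\symm_n$ permutes both lists of variables. Letting $x_i$ act by $\partial/\partial x_i$ and $\theta_i$ by the contraction $\partial/\partial\theta_i$ gives an action $\odot$ of $\Omega_n$ on itself. Write $\varepsilon_n:=\sum_{w\in\symm_n}\mathrm{sign}(w)\,w$.

\begin{defn}[Rhoades--Wilson \cite{RW1,RW2}]
For $k\geq 1$ and $0\leq s\leq n$, the {\em superspace Vandermonde} is
\[
\delta_{n,k,s}:=\varepsilon_n\cdot\big(x_1^{k-1}\cdots x_{n-s}^{k-1}\,x_{n-s+1}^{s-1}\cdots x_{n-1}^1x_n^0\cdot\theta_1\cdots\theta_{n-s}\big).
\]
The {\em duality module} is $\WWW_{n,k,s}:=\Omega_n/\ann\delta_{n,k,s}$, where the annihilator is taken under $\odot$.
\end{defn}

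When $n=k=s$ this is the coinvariant ring of $\symm_n$. When $k=s$, its piece of $\theta$-degree zero is the ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS}, which presents the cohomology of the noncompact variety of spanning line configurations \cite{PR}. Unlike $R_{n,k}$, the rings $\WWW_{n,k,s}$ always satisfy Poincar\'e duality, and \cite{RW1} asks for a geometric reason.

Let $\grFrob(\WWW_{n,k,s};q,z)$ be the bigraded Frobenius image, with $q$ recording $x$-degree and $z$ recording $\theta$-degree. The main theorem of \cite{RW2} expresses it as a sum over {\em ordered set superpartitions}, which are ordered set partitions with some letters barred. The notation is explained in Section~\ref{Comb}.

\begin{theorem}[Rhoades--Wilson {\cite[Thm.~5.20]{RW2}}]\label{old}
If $k\geq s$, then
\begin{equation}\label{main-formula}
\grFrob(\WWW_{n,k,s};q,z)=\sum_{\sigma\in\OSP_{n,k,s}}q^{\coinv(\sigma)}z^{\bars(\sigma)}F_{\iDes(\rd(\sigma)),n}.
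\end{equation}
\end{theorem}

The Schur expansion of \eqref{main-formula} was left open as \cite[Problem~6.1]{RW2}. It was known at $q=1$ \cite{RW2}, and in the two extreme $\theta$-degrees by \cite{HRS} and duality; see also \cite{BCHOPSY}. The Fields Conjectures on superspace coinvariants, which motivated \cite{RW2}, have since been proved \cite{RW3,MRW} and extended to wreath products \cite{BCJLR}, but they involve only the top $\theta$-degree of $\WWW_{n,k,k}$. For $k<s$, the only earlier result we know of treats $k=1$ in the extreme $\theta$-degrees, where one finds a Tanisaki quotient of hook shape \cite{RW1}. Our results are as follows.

\begin{itemize}
\item Formula \eqref{main-formula} holds for {\bf all} $n,k,s$, once $\OSP_{n,k,s}$ is suitably defined for $k<s$ (Theorem~\ref{frobenius}). The rule is that unbarred non-minimal letters lie in the first $k$ blocks, and barred letters in the last $k$.
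\item For all $k\geq s$ we give a closed formula for \eqref{main-formula} (Theorem~\ref{closed}) and a positive formula for its Schur expansion (Theorem~\ref{schur}). This solves \cite[Problem~6.1]{RW2} in the whole range of Theorem~\ref{old}.

For $k=s$ the coefficient of $s_\lambda$ is obtained as follows. Choose a standard tableau $T$ of shape $\lambda$. Cut $1,\dots,n$ into $k$ nonempty intervals, numbered $0,\dots,k-1$, so that inside each interval the ascents of $T$ precede its descents. An ascent inside interval $t$ has weight $q^{k-1-t}$, a descent inside interval $t$ has weight $zq^t$, and a descent between intervals $t-1$ and $t$ has weight $q^t$. Multiply these weights and sum over all choices.
\item The hypothesis $k\geq s$ cannot be dropped from this rule. No positive rule depending only on descent sets of tableaux exists for $\WWW_{6,2,4}$ (Proposition~\ref{no-ribbon}).
\item For $k\geq s$, the ring $\WWW_{n,k,s}$ is the cohomology ring of a closed orientable manifold (Theorem~\ref{manifold}). When $k=s$ this is the space of factorizations of $-1\in U(k)$ into $n$ unitary reflections.
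\end{itemize}

Our proofs do not use Theorem~\ref{old}. Rhoades and Wilson point out that orbit harmonics \cite{GP} was unavailable to them, since one cannot evaluate anticommuting variables at a point. We evaluate only the commuting variables, and attach to each point a functional on the exterior algebra. This gives a filtered $\symm_n$-module with a perfect pairing. Interpolation bounds its filtration from below, and the pairing shows that the bound is sharp. Using a symmetric Hilbert series in this way is an idea of Garsia and Haiman \cite{GH}. As in \cite{HRS,RW2}, we then recover the Frobenius image from skewing operators.

We recall standard material in {\bf Section~\ref{Background}} and encode ordered set superpartitions by transfer matrices in {\bf Section~\ref{Comb}}. {\bf Section~\ref{Hilbert}} constructs the deformation and finds the Hilbert series. The Frobenius image is computed in {\bf Section~\ref{Frobenius}} and expanded in Schur functions in {\bf Section~\ref{Schur}}. {\bf Section~\ref{Geometry}} contains the geometric model, and {\bf Section~\ref{Conclusion}} lists what remains open.

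\section{Background}\label{Background}

\subsection{Alternants in superspace}
For $I=\{i_1<\dots<i_r\}$ write $\theta_I:=\theta_{i_1}\cdots\theta_{i_r}$, and let $[\theta_I]$ extract the coefficient of $\theta_I$. If $f$ is a symmetric polynomial in $r$ variables and $g$ is an alternating polynomial in $n-r$ variables, set
\[
\Alt(f,g):=\varepsilon_n\cdot\big(f(x_1,\dots,x_r)\,g(x_{r+1},\dots,x_n)\,\theta_1\cdots\theta_r\big).
\]
These elements, for homogeneous $f$ and $g$, span the alternants of $\theta$-degree $r$.

\begin{lemma}\label{functional}
Let $\lambda\neq0$ be a linear functional on $\Omega_n$ which transforms by the sign character and vanishes on all monomials not appearing in $\delta_{n,k,s}$. Then $\ann\delta_{n,k,s}=\{f:\lambda(fg)=0\text{ for all }g\}$.
\end{lemma}

\begin{proof}
Up to sign, the monomials of $\delta_{n,k,s}$ form one $\symm_n$-orbit. So $\lambda(h)$ is a fixed nonzero multiple of the constant term of $h\odot\delta_{n,k,s}$. An element of $\Omega_n$ vanishes if and only if all of its derivatives have constant term zero.
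\end{proof}

\subsection{Symmetric functions and $\symm_n$-modules}
We follow \cite[Ch.~7]{Stanley}. Put $[j]_q:=1+q+\dots+q^{j-1}$ and $[j]!_q:=[1]_q\cdots[j]_q$, and let $H(y):=\sum h_ny^n$ and $E(y):=\sum e_ny^n$. The involution $\omega$ is the restriction of the linear map $F_{D,n}\mapsto F_{[n-1]\setminus D,n}$ on fundamental quasisymmetric functions. The coefficient of $\xx^\mu$ in $\omega G$ is $\langle G,e_\mu\rangle$. For a word $w$ with distinct letters $1,\dots,n$, the set $\iDes(w)$ consists of those $i$ which appear after $i+1$.

If $M$ is an $\symm_n$-module, then $e_m^\perp\Frob(M)$ is the Frobenius image of the $\symm_{n-m}$-module of vectors in $M$ which are alternating in the last $m$ letters.

Let $G,G'$ be symmetric functions of degree $n$ with coefficients in $\QQ[q,a,z]$. Write $G\trianglerighteq G'$ if all Schur coefficients of $(G-G')/(1-q)$ are power series with nonnegative coefficients. Since $\langle s_\lambda,e_1^n\rangle>0$ for all $\lambda\vdash n$,
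\begin{equation}\label{squeeze}
G\trianglerighteq G'\ \text{ and }\ \langle G,e_1^n\rangle=\langle G',e_1^n\rangle\quad\Longrightarrow\quad G=G'.
\end{equation}

A {\em descent} of a standard tableau $T$ is an entry $i$ such that $i+1$ lies in a lower row; the other $i<n$ are {\em ascents}. For a word $w$ of length $n-1$ in the letters $\sA,\sD$, let $\rib(w):=\sum_Ts_{\sh(T)}$, summed over the standard tableaux with $n$ boxes whose descent set $\Des(T)$ is the set of positions of $\sD$ in $w$. This is a ribbon Schur function, and
\begin{equation}\label{ribbon}
\rib(w)\rib(w')=\rib\big(w(\sA+\sD)w'\big),\qquad \rib(\sA^i\sD^j)=s_{(i+1,1^j)},
\end{equation}
where $\rib$ is extended linearly.

\subsection{Interpolation}
Let $X\subset\QQ$ be a finite set with a total order $\prec$, not necessarily the numerical one. For $t\in X$ define
\[
\pos_X(t):=|\{t'\in X:t'\prec t\}|,\qquad \pi_X(y):=\prod_{t'\in X}(y-t'),\qquad \pi_{X,t}(y):=\prod_{t'\in X,\ t'\prec t}(y-t').
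\]
By Lagrange interpolation,
\begin{equation}\label{lagrange}
\sum_{t\in X}\frac{t^d}{\pi'_X(t)}=\begin{cases}0&0\leq d<|X|-1,\\1&d=|X|-1.\end{cases}
\end{equation}
We order multisets in $X$ first by size, and then lexicographically as weakly increasing sequences.

\begin{lemma}\label{triangular}
Let $Y,Y'$ be multisets in $X$ of the same size, and consider the matrix $(\pi_{X,t}(t'))_{t\in Y,\,t'\in Y'}$. If $Y'<Y$, its permanent and determinant vanish. If $Y'=Y$, its permanent is nonzero, and so is its determinant when $Y$ is a set.
\end{lemma}

\begin{proof}
A nonzero term matches each $t\in Y$ with some $t'\succeq t$ in $Y'$, which forces $Y'\geq Y$. If $Y'=Y$, it must match each $t$ with a copy of itself.
\end{proof}

\section{Ordered Set Superpartitions}\label{Comb}

\subsection{Frames and the statistic $\coinv$}
Our inductions delete blocks, so we need more parameters than $k$ and $s$.

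\begin{defn}
A {\em frame} $\FF=(P,S,U,V)$ consists of a finite set $P\subset\QQ$ with a total order $\prec$, a subset $S$, an initial segment $U$, and a final segment $V$, such that $S=P$ or $U=V=P$. We write $s,u,v$ for the sizes of $S,U,V$.

For $R\subseteq S$, the frame $\FF\setminus R$ is obtained by deleting $R$ from all four sets. The {\em dual frame} $\FF^*$ is obtained by reversing $\prec$ and exchanging $U$ with $V$. The {\em standard frame} $\FF_{k,s}$ has $P=\{1\prec\dots\prec\max(k,s)\}$, with $S$ the first $s$ elements, $U$ the first $k$, and $V$ the last $k$.
\end{defn}

\begin{defn}\label{filling}
A {\em filling} $\sigma$ of $\FF$ places finitely many positive integers, with repeats allowed, into blocks $B_t$ for $t\in P$. Each entry is a {\em leader}, a {\em barred} letter, or a {\em plain} letter.
\begin{itemize}
\item For $t\in S$ the block $B_t$ has one leader $\ell_t$. The other blocks have none, and for them we set $\ell_t:=0$.
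\item The barred letters of $B_t$ form a multiset of integers $\geq\ell_t$, which is empty unless $t\in V$.
\item The plain letters of $B_t$ form a set of integers $>\ell_t$, which is empty unless $t\in U$.
\end{itemize}
The number $\coinv(\sigma)$ is the sum, over all entries $c\in B_t$ of all blocks, of
\[
\begin{cases}
|\{t'\in S: t'\prec t\text{ and }\ell_{t'}\leq c\}|&\text{if $c$ is a leader,}\\
|\{t'\in V: t'\prec t\text{ and }\ell_{t'}\leq c\}|&\text{if $c$ is barred,}\\
|\{t'\in U: t'\prec t\text{ or }\ell_{t'}\geq c\}|&\text{if $c$ is plain.}
\end{cases}
\]
If $\sigma$ has $p$ plain letters and $\bars(\sigma)$ barred letters, its weight is $\wt(\sigma):=q^{\coinv(\sigma)}a^pz^{\bars(\sigma)}$.

An {\em ordered set superpartition} is a filling which uses each of $1,\dots,n$ once. These form a set $\OSP_n(\FF)$, and $\OSP_n^{(r)}(\FF)$ consists of those with $r$ barred letters. We put $\OSP_{n,k,s}:=\OSP_n(\FF_{k,s})$.
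\end{defn}

For $k\geq s$, the set $\OSP_{n,k,s}$ and the statistic $\coinv$ are those of \cite{RW2}. The next lemma extends the involution of \cite[Rem.~5.21]{RW2}.

\begin{lemma}\label{complement}
Exchanging plain and barred letters gives a bijection $\sigma\mapsto\sigma^*$ from $\OSP_n^{(r)}(\FF)$ to $\OSP_n^{(n-s-r)}(\FF^*)$, and
\[
\coinv(\sigma)+\coinv(\sigma^*)=N_r:=\binom s2+r(v-1)+(n-s-r)(u-1).
\]
\end{lemma}

\begin{proof}
Each pair of leaders is counted in exactly one of $\sigma$ and $\sigma^*$. A plain letter of $\sigma$ in $B_t$ counts complementary subsets of $U\setminus\{t\}$ in $\sigma$ and in $\sigma^*$. The same holds for barred letters and $V\setminus\{t\}$.
\end{proof}

The word $\rd(\sigma)$ lists the barred letters, then the leaders, then the plain letters. Each group is read from the last block to the first. Within a block, barred letters are read in decreasing order and plain letters in increasing order.

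Standardize a filling by numbering equal entries in the reverse of this reading order. This preserves the weight. The fillings which standardize to $\sigma$ correspond to the sequences $i_1\leq\dots\leq i_n$ with $i_j<i_{j+1}$ for $j\notin\iDes(\rd(\sigma))$. Hence
\begin{equation}\label{standardize}
\sum_{\text{fillings with $n$ entries}}\wt(\sigma)\,\xx^{\mathrm{content}(\sigma)}=\sum_{\sigma\in\OSP_n(\FF)}\wt(\sigma)\,F_{[n-1]\setminus\iDes(\rd(\sigma)),n}.
\end{equation}
The reading word in \cite{RW2} interleaves the blocks differently, but \eqref{standardize} holds for it by the same argument. The two conventions therefore give the same sum in \eqref{main-formula}.

\subsection{Transfer matrices}
Define matrices $\TT_0,\TT_1,\dots$, with rows and columns indexed by the subsets of $S$, as follows. The entry $\TT_m(R_0,R_1)$ is zero unless $R_0\subseteq R_1$. In that case put $R:=R_1\setminus R_0$ and
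\begin{equation}\label{transfer}
\sum_{m\geq0}\TT_m(R_0,R_1)\,y^m:=y^{|R|}\,q^{\sum_{t\in R}\pos_{S\setminus R_0}(t)}\cdot
\frac{\prod_{j=|R_1\cap U|}^{u-1}(1+aq^jy)}{\prod_{j=0}^{|V\setminus R_0|-1}(1-zq^jy)}.
\end{equation}
The submatrix indexed by the sets containing $R_0$ is the matrix $\TT_m$ of $\FF\setminus R_0$, with $a$ replaced by $aq^{|R_0\cap U|}$.

\begin{lemma}\label{count}
The total weight of the fillings of content $(\mu_1,\dots,\mu_l)$ is $(\TT_{\mu_l}\cdots\TT_{\mu_1})(\varnothing,S)$.
\end{lemma}

\begin{proof}
Fix a value $c$, and let $R_0=\{t:\ell_t>c\}$ and $R_1=\{t:\ell_t\geq c\}$. The leaders equal to $c$ occupy $R_1\setminus R_0$, and the one in $B_t$ contributes $\pos_{S\setminus R_0}(t)$. The barred copies of $c$ occupy any multiset in $V\setminus R_0$, each contributing $\pos_{V\setminus R_0}(t)$. The plain copies occupy any subset of $U\setminus R_1$, each contributing $|R_1\cap U|+\pos_{U\setminus R_1}(t)$. These are the three factors of \eqref{transfer}.
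\end{proof}

\begin{lemma}\label{commute}
We have $\TT_1\TT_m=\TT_m\TT_1$ for all $m$.
\end{lemma}

\begin{proof}
Let $\TT=\sum_m\TT_my^m$. By the remark on submatrices, it suffices to compare entries in position $(\varnothing,R)$. Put $i=|R\cap U|$, $j=|R\cap V|$ and $\xi(R)=\TT_1(R,R)=aq^i[u-i]_q+z[v-j]_q$. Writing $\mathbf 1$ for an indicator, \eqref{transfer} gives
\begin{align*}
\frac{(\TT_1\TT)(\varnothing,R)}{\TT(\varnothing,R)}&=\xi(\varnothing)+\sum_{t\in R}q^{-|\{t'\in R\,:\,t'\succ t\}|}\big(y^{-1}-\mathbf 1_{t\in V}\,zq^{v-1}\big),\\
\frac{(\TT\TT_1)(\varnothing,R)}{\TT(\varnothing,R)}&=\xi(R)+\sum_{t\in R}q^{-|\{t'\in R\,:\,t'\prec t\}|}\big(y^{-1}+\mathbf 1_{t\in U}\,aq^{i-1}\big).
\end{align*}
The coefficients of $y^{-1}$ agree. Since $V$ is a final segment and $U$ is an initial segment, the remaining terms are $\xi(\varnothing)-zq^{v-j}[j]_q$ and $\xi(R)+a[i]_q$. Both equal $a[u]_q+z[v-j]_q$.
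\end{proof}

\section{Deformation and Hilbert Series}\label{Hilbert}

\subsection{The deformed module}
Regard a function $\tau:[n]\to P$ as a point of $\QQ^n$. Put
\[
\Theta^S_\tau:=\prod_{t\in S}\ \sum_{i\in\tau^{-1}(t)}\theta_i,
\]
with the product taken in numerical order. For $J\subseteq[n]$, define a linear functional on $\Omega_n$ by
\[
\phi^S_{\tau,J}(f\theta_I):=f(\tau)\cdot[\theta_J]\big(\Theta^S_\tau\theta_I\big),\qquad f\in\QQ[x_1,\dots,x_n].
\]
This equals $\pm f(\tau)$ if $I\subseteq J$ and $\tau$ maps $J\setminus I$ bijectively onto $S$, and it is zero otherwise.

We view $\tau(J)$ as a multiset and write $J^c=[n]\setminus J$. Call $(\tau,J)$ {\em admissible} if $\tau(J)$ contains $S$, all elements of $\tau(J)-S$ lie in $V$, and all elements of $\tau(J^c)$ lie in $U$.

\begin{defn}
Let $K_n(\FF)\subseteq\Omega_n$ be the common kernel of the $\phi^S_{\tau,J}$ for admissible $(\tau,J)$, and let $M_n(\FF):=\Omega_n/K_n(\FF)$. This is an $\symm_n$-module, graded by $\theta$-degree and filtered by $x$-degree. We write $M^{(r)}_{\leq d}$ for the image of the elements of $\theta$-degree $r$ and $x$-degree at most $d$, and set
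\[
G_n(\FF):=\sum_{d,r}q^da^{n-s-r}z^r\,\Frob\big(M^{(r)}_{\leq d}/M^{(r)}_{\leq d-1}\big).
\]
\end{defn}

The associated graded module is $\Omega_n/\gr K_n(\FF)$, where $\gr K_n(\FF)$ is spanned by the components of highest $x$-degree of elements of $K_n(\FF)$.

Each $\sigma\in\OSP_n(\FF)$ gives an admissible pair: $\tau$ records the block of each letter, and $J$ consists of the leaders and the barred letters. Let $\phi_\sigma$ be the corresponding functional.

\begin{lemma}\label{span}
The common kernel of the $\phi_\sigma$ is $K_n(\FF)$. In particular, $\dim M^{(r)}\leq|\OSP_n^{(r)}(\FF)|$.
\end{lemma}

\begin{proof}
Let $(\tau,J)$ be admissible. Suppose that for some $t\in S$ the minimum $\ell$ of $B=\tau^{-1}(t)$ is not in $J$, and put $J^+=J\cup\{\ell\}$. The identity $(\sum_{i\in B}\theta_i)\Theta_\tau^S=0$ gives
\[
\sum_{i\in J^+\cap B}\pm\phi^S_{\tau,J^+\setminus\{i\}}=0.
\]
All pairs in this sum are admissible. So we may replace $J$ by sets which contain $\ell$ and agree with $J$ outside $B$. Doing this for each $t\in S$ leaves only functionals $\phi_\sigma$.
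\end{proof}

\begin{lemma}\label{alternant}
Suppose $\tau(J)$ contains $S$ and $|J|=r+|S|$. There is a constant $c\neq0$ such that
\[
\phi^S_{\tau,J}(\Alt(f,g))=c\cdot f\big(\tau(J)-S\big)\cdot g\big(S+\tau(J^c)\big)
\]
for all symmetric $f$ in $r$ variables and all alternating $g$ in $n-r$ variables. Here the arguments of $g$ are listed in any fixed order.
\end{lemma}

\begin{proof}
The term of $\Alt(f,g)$ involving $\theta_I$ is $\pm r!\,(n-r)!\,f(x_I)g(x_{I^c})\theta_I$. It contributes only if $I$ arises from $J$ by deleting one element of $\tau^{-1}(t)$ for each $t\in S$. The permutations of $J$ which preserve $\tau$ act transitively on these sets $I$. They act by the sign character on both $\Alt(f,g)$ and $\phi^S_{\tau,J}$. Therefore all contributions are equal.
\end{proof}

\subsection{A lower bound for the filtration}
The following proposition is the main step of the paper.

\begin{proposition}\label{key}
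For every frame $\FF$ and all $1\leq m\leq n$,
\[
e_m^\perp G_n(\FF)\ \trianglerighteq\ \sum_{R\subseteq S}\TT_m(\varnothing,R)\cdot G_{n-m}(\FF\setminus R)\big|_{a\to aq^{|R\cap U|}}.
\]
\end{proposition}

\begin{proof}
An {\em index} is a triple $\iota=(R,Y,Z)$, where $R\subseteq S$, $Y$ is a multiset in $V$, $Z\subseteq U\setminus R$, and $|R|+|Y|+|Z|=m$. Put $R_+=R\cap U$, $R_-=R\setminus U$ and $i=|R_+|$. By \eqref{transfer}, the entry $\TT_m(\varnothing,R)$ is the sum of $q^{d(\iota)}a^{|Z|}z^{|Y|}$ over the indices with first component $R$, where
\[
d(\iota):=\sum_{t\in R}\pos_S(t)+\sum_{t\in Y}\pos_V(t)+\sum_{t\in Z}\big(i+\pos_{U\setminus R}(t)\big).
\]
Order the indices lexicographically by $(Y,R_-,R_+,Z)$. We attach to each index a map $\Psi_\iota:\Omega_{n-m}\to\Omega_n$, and show that these maps are triangular.

\smallskip
{\bf Step 1:} {\em The last $m$ letters.}
Let $f_\iota$ be the permanent of the matrix $(\pi_{V,t}(y_b))$, where $t\in Y$ and $1\leq b\leq|Y|$. Let $g_\iota$ be the determinant of the matrix obtained by evaluating the polynomials
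\[
\pi_{R_+,t}\ \ (t\in R_+),\qquad \pi_{R_+}\cdot\pi_{U\setminus R,t}\ \ (t\in Z),\qquad \pi_{S,t}\ \ (t\in R_-)
\]
at $m-|Y|$ variables. If $R_-\neq\varnothing$ then $S=P$, so the polynomials of the third kind vanish on $U$.

Let $\iota'=(R',Y',Z')$ be an index with $|Y'|=|Y|$. Lemma~\ref{triangular} and Laplace expansion give:
\begin{itemize}
\item[(a)] $f_\iota(Y')$ is zero if $Y'<Y$, and nonzero if $Y'=Y$;
\item[(b)] $g_\iota(R'\cup Z')$ is zero if $R'_-<R_-$;
\item[(c)] if $R'=R$, then $g_\iota(R'\cup Z')$ is zero if $Z'<Z$, and nonzero if $Z'=Z$.
\end{itemize}
For (c), note that the matrix is block triangular. Let $h_\iota$ be the element $\Alt(f_\iota,g_\iota)$, formed in the last $m$ pairs of variables.

\smallskip
{\bf Step 2:} {\em The first $n-m$ letters.}
Put $S_0=S\setminus R_-$ and $R_+=\{t_1,\dots,t_i\}$. For $I\subseteq[n-m]$, define $\chi_I(y):=\prod_{l\in[n-m]\setminus I}(y-x_l)$ and
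\[
\gamma_{\iota,I}:=\det\left(\sum_{t\in S_0}\frac{t^{b-1}\,\pi_{S_0,t_c}(t)\,\chi_I(t)}{\pi'_{S_0}(t)}\right)_{b,c=1}^{i}.
\]
Since $U$ is an initial segment, $\pos_{S_0}(t_c)=\pos_S(t_c)$. By \eqref{lagrange}, the $(b,c)$ entry has $x$-degree at most $n-m-|I|-|S_0|+b+\pos_S(t_c)$. Therefore
\[
\deg\gamma_{\iota,I}\leq ip-\binom i2+\sum_{t\in R_+}\pos_S(t),\qquad\text{where } p:=n-m-|I|-|S\setminus R|.
\]
The number $p$ is the exponent of $a$ attached to $\theta$-degree $|I|$ in $G_{n-m}(\FF\setminus R)$. The Cauchy--Binet formula gives
\begin{equation}\label{binet}
\gamma_{\iota,I}=\sum_{X\subseteq S_0,\ |X|=i}\det\big(t^{b-1}\big)_{t\in X,\,b}\ \det\big(\pi_{S_0,t_c}(t)\big)_{t\in X,\,c}\ \prod_{t\in X}\frac{\chi_I(t)}{\pi'_{S_0}(t)}.
\end{equation}

Suppose $R'_-=R_-$, and let $\sigma'\in\OSP_{n-m}(\FF\setminus R')$ have pair $(\tau',J')$. For every $I$ with $\phi_{\sigma'}(\theta_I)\neq0$, the multiset $\tau'([n-m]\setminus I)$ equals $(S\setminus R')+\tau'([n-m]\setminus J')$. Hence the value of $\gamma_{\iota,I}$ at $\tau'$ is the same for all such $I$. Moreover, for $t\in S_0$, the value of $\chi_I(t)$ at $\tau'$ is nonzero exactly when $t\in R'_+$. By \eqref{binet} and Lemma~\ref{triangular}:
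\begin{itemize}
\item[(d)] the common value $\gamma_{\iota,I}(\tau')$ is zero if $R'_+<R_+$, and nonzero if $R'_+=R_+$.
\end{itemize}

\smallskip
{\bf Step 3:} {\em Triangularity.}
Define $\Psi_\iota(f\theta_I):=\gamma_{\iota,I}\,f\,\theta_I\,h_\iota$. This map is $\symm_{n-m}$-equivariant, and its image is alternating in the last $m$ letters. It raises $\theta$-degree by $|Y|$ and raises $x$-degree by at most $d(\iota)+ip$.

Take any index $\iota'=(R',Y',Z')$ and any $\sigma'\in\OSP_{n-m}(\FF\setminus R')$. Extend $\sigma'$ to $\sigma\in\OSP_n(\FF)$ by adding the last $m$ letters, in increasing order, as leaders at $R'$, barred letters at $Y'$, and plain letters at $Z'$. Let $(\tau'',J'')$ be the restriction of the pair of $\sigma$ to these letters.

The blocks indexed by $R'$ contain only new letters. So $|R'|$ factors of $\Theta^S_\tau$ involve only the last $m$ variables, while $|J''|=|R'|+|Y'|$. It follows that $\phi_\sigma\circ\Psi_\iota=0$ if $|Y|>|Y'|$. If $|Y|=|Y'|$, the other factors can contribute only through the first $n-m$ variables, and
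\[
\phi_\sigma\big(\Psi_\iota(f\theta_I)\big)=\pm\,\phi_{\sigma'}(\gamma_{\iota,I}f\theta_I)\cdot\phi^{R'}_{\tau'',J''}(h_\iota),
\]
with a sign depending only on $\sigma$. By Lemma~\ref{alternant}, the last factor is a nonzero multiple of $f_\iota(Y')\,g_\iota(R'\cup Z')$. Now (a)--(d) give
\begin{equation}\label{tri}
\phi_\sigma\circ\Psi_\iota=0\ \text{ if }\iota'<\iota,\qquad\qquad \phi_\sigma\circ\Psi_\iota=c\cdot\phi_{\sigma'}\ \text{ with }c\neq0\ \text{ if }\iota'=\iota.
\end{equation}

For each $R$, choose a bigraded $\symm_{n-m}$-stable complement $C_R$ to $\gr K_{n-m}(\FF\setminus R)$ in $\Omega_{n-m}$. Its bigraded character is $G_{n-m}(\FF\setminus R)$, and it meets $K_{n-m}(\FF\setminus R)$ trivially. We claim that
\[
\sum_\iota\Psi_\iota:\ \bigoplus_{\iota=(R,Y,Z)}C_R\longrightarrow M_n(\FF)
\]
is injective. Given a nonzero element, let $\iota'$ be the smallest index at which its component is nonzero. By Lemma~\ref{span}, some $\phi_{\sigma'}$ does not kill this component. By \eqref{tri}, the functional $\phi_\sigma$ does not kill the image, proving the claim.

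Thus, for all $d$ and $r$, the part of $M^{(r)}_{\leq d}$ which is alternating in the last $m$ letters contains a copy of every summand recorded on the right-hand side in $z$-degree $r$ and $q$-degree at most $d$. This is the asserted inequality.
\end{proof}

\subsection{Duality}
The bound above is sharp because of a pairing with the dual frame.

\begin{theorem}\label{hilbert}
For every frame $\FF$ we have
\[
\langle G_n(\FF),e_1^n\rangle=\sum_{\sigma\in\OSP_n(\FF)}\wt(\sigma)=\TT_1^n(\varnothing,S).
\]
For all $k\geq1$ and $0\leq s\leq n$ we have $\gr K_n(\FF_{k,s})=\ann\delta_{n,k,s}$. Consequently $\grFrob(\WWW_{n,k,s};q,z)$ is $G_n(\FF_{k,s})$ evaluated at $a=1$.
\end{theorem}

\begin{proof}
We may assume $n\geq s$. Fix $0\leq r\leq n-s$, and abbreviate $M=M_n^{(r)}(\FF)$, $M^*=M_n^{(n-s-r)}(\FF^*)$ and $N=N_r$. Iterating the case $m=1$ of Proposition~\ref{key} and applying Lemma~\ref{count} gives
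\begin{equation}\label{lower}
\dim M_{\leq d}\geq\big|\{\sigma\in\OSP_n^{(r)}(\FF):\coinv(\sigma)\leq d\}\big|,
\end{equation}
and likewise for $M^*$.

For $|I|=r$ and $|I'|=n-s-r$, define a bilinear form by
\[
\beta(f\theta_I,g\theta_{I'}):=\sum_\tau\frac{f(\tau)\,g(\tau)}{\prod_{i\in I}\pi_V'(\tau(i))\prod_{i\in I'}\pi'_U(\tau(i))}\cdot[\theta_{[n]}]\big(\Theta^S_\tau\theta_I\theta_{I'}\big),
\]
summed over all $\tau:[n]\to P$ which map $I$ into $V$ and $I'$ into $U$.

Fix $I'$ and put $J=[n]\setminus I'$. In a nonzero term, $(\tau,J)$ is admissible and $\tau(I)=\tau(J)-S$, so the denominator does not depend on $I$. Hence
\[
\beta(-,g\theta_{I'})=\sum_\tau c_\tau\,g(\tau)\,\phi^S_{\tau,J},
\]
summed over the $\tau$ for which $(\tau,J)$ is admissible, with nonzero constants $c_\tau$. A polynomial $g$ can take arbitrary values on this finite set of points. So the left radical of $\beta$ is the part of $K_n(\FF)$ of $\theta$-degree $r$. By symmetry, $\beta$ induces a perfect pairing $M\times M^*\to\QQ$.

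The value $\beta(f\theta_I,g\theta_{I'})$ is zero unless $I$ and $I'$ are disjoint. If they are, let $L$ be the complement of $I\cup I'$. When $fg=\prod x_i^{d_i}$, the value is
\begin{equation}\label{factor}
\pm\prod_{i\in I}\Big(\sum_{t\in V}\frac{t^{d_i}}{\pi'_V(t)}\Big)\prod_{i\in I'}\Big(\sum_{t\in U}\frac{t^{d_i}}{\pi'_U(t)}\Big)\cdot\det\big(t^{d_i}\big)_{t\in S,\,i\in L}.
\end{equation}
By \eqref{lagrange}, this vanishes when $\sum d_i<N$. Therefore $M_{\leq d}$ is orthogonal to $M^*_{\leq N-1-d}$, and Lemma~\ref{span} gives
\[
\dim M_{\leq d}+\dim M^*_{\leq N-1-d}\leq\dim M\leq|\OSP_n^{(r)}(\FF)|.
\]
By Lemma~\ref{complement}, the lower bounds \eqref{lower} for the two terms on the left add up to $|\OSP_n^{(r)}(\FF)|$. So all of these inequalities are equalities. This proves the first assertion, and also shows that
\begin{equation}\label{perp}
M_{\leq d-1}=(M^*_{\leq N-d})^\perp\quad\text{for all }d.
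\end{equation}

Now let $\FF=\FF_{k,s}$, so that $u=v=k$. Let $F$ and $F'$ have bidegrees $(d,r)$ and $(N-d,n-s-r)$. By \eqref{factor} and \eqref{lagrange}, we have $\beta(F,F')=\lambda(FF')$ for a nonzero functional $\lambda$ supported on the monomials of $\delta_{n,k,s}$. It transforms by the sign character because $[\theta_{[n]}]$ does.

The element $F$ lies in $\gr K_n(\FF)$ if and only if its class lies in $M_{\leq d-1}$. It pairs to zero with everything of $x$-degree less than $N-d$. So by \eqref{perp}, it lies in $\gr K_n(\FF)$ if and only if $\lambda(FF')=0$ for all $F'$ as above. By Lemma~\ref{functional}, this means that $F\in\ann\delta_{n,k,s}$. Finally, both spaces contain every element of $\theta$-degree greater than $n-s$.
\end{proof}

\section{Frobenius Image}\label{Frobenius}

We next show that Proposition~\ref{key} is always an equality. The case $m=n$ needs a separate argument.

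\begin{lemma}\label{sign}
We have $\langle G_n(\FF),e_n\rangle=\TT_n(\varnothing,S)$.
\end{lemma}

\begin{proof}
Proposition~\ref{key} gives $\trianglerighteq$, so we bound the alternating part of $M^{(r)}_{\leq d}$ from above. It is spanned by classes of elements $\Alt(f,g)$ with $\deg f+\deg g\leq d$. Put $p=n-s-r$. By Lemma~\ref{alternant}, a linear combination of such classes is determined by the corresponding combination of the functions
\[
(Y,Z)\mapsto f(Y)\,g(S\cup Z),
\]
where $Y$ is an $r$-element multiset in $V$ and $Z$ is a $p$-element subset of $U\setminus S$.

Since $g$ is alternating, it is divisible by the Vandermonde in its first $s$ variables. Hence
\[
g(S,y_1,\dots,y_p)=\pi_S(y_1)\cdots\pi_S(y_p)\cdot\tilde g(y_1,\dots,y_p),
\]
where $\tilde g$ is alternating of degree at most $\deg g-\binom s2-sp$. We may reduce $f$ modulo $\pi_V$, and $\tilde g$ modulo $\pi_{U\setminus S}$, in each variable. This does not raise degrees.

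The dimension is therefore at most the number of pairs consisting of an $r$-element multiset in $\{0,\dots,v-1\}$ and a $p$-element subset of $\{0,\dots,|U\setminus S|-1\}$ whose total sum is at most $d-\binom s2-sp$. If $U\setminus S$ is nonempty then $|S\cap U|=s$. So by \eqref{transfer}, this number is the sum of the coefficients of $q^ja^pz^r$ in $\TT_n(\varnothing,S)$ over $j\leq d$.
\end{proof}

\begin{theorem}\label{frobenius}
For every frame $\FF$ and every composition $\mu=(\mu_1,\dots,\mu_l)$ of $n$,
\begin{equation}\label{e-mu}
\langle G_n(\FF),e_\mu\rangle=(\TT_{\mu_l}\cdots\TT_{\mu_1})(\varnothing,S).
\end{equation}
Consequently, for all $k\geq1$ and all $0\leq s\leq n$,
\[
\grFrob(\WWW_{n,k,s};q,z)=\sum_{\sigma\in\OSP_{n,k,s}}q^{\coinv(\sigma)}z^{\bars(\sigma)}F_{\iDes(\rd(\sigma)),n}.
\]
\end{theorem}

\begin{proof}
Let $\mathbf g_n$ be the column vector whose entry at $R\subseteq S$ is $G_n(\FF\setminus R)|_{a\to aq^{|R\cap U|}}$. Thus $\mathbf g_0$ is the unit vector at $S$. Applied to all the frames $\FF\setminus R$, Proposition~\ref{key} and Theorem~\ref{hilbert} say that
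\[
e_m^\perp\mathbf g_n\trianglerighteq\TT_m\mathbf g_{n-m}\qquad\text{and}\qquad\langle\mathbf g_n,e_1^n\rangle=\TT_1^n\mathbf g_0.
\]

We prove $e_m^\perp\mathbf g_n=\TT_m\mathbf g_{n-m}$ by induction on $n$. For $m=1$ this follows from \eqref{squeeze}, and for $m=n$ it is Lemma~\ref{sign}. For $1<m<n$, the case $m=1$, the induction hypothesis, and Lemma~\ref{commute} give
\[
\langle e_m^\perp\mathbf g_n,e_1^{n-m}\rangle=\TT_1\langle e_m^\perp\mathbf g_{n-1},e_1^{n-m-1}\rangle=\TT_1\TT_m\TT_1^{n-m-1}\mathbf g_0=\langle\TT_m\mathbf g_{n-m},e_1^{n-m}\rangle.
\]
So \eqref{squeeze} applies again.

Iterating gives \eqref{e-mu}. By Lemma~\ref{count}, the function $\omega G_n(\FF)$ is therefore the left-hand side of \eqref{standardize}. Apply $\omega$ and Theorem~\ref{hilbert}.
\end{proof}

\begin{example}
Take $(n,k,s)=(3,1,2)$, which is outside the range of Theorem~\ref{old}. The elements of $\OSP_{3,1,2}$ are
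\[
(23\mid1),\quad(13\mid2),\quad(12\mid3),\quad(3\mid1\bar2),\quad(2\mid1\bar3),\quad(1\mid2\bar3).
\]
Their coinversion numbers are $0,1,1,0,0,1$, and their reading words are $123$, $213$, $312$, $213$, $312$, $321$. Hence $\grFrob(\WWW_{3,1,2};q,z)=s_3+(q+z)s_{21}+qz\,s_{111}$. In general, $\dim\WWW_{n,1,2}=2^n-2$.
\end{example}

\section{Schur Expansion}\label{Schur}

\subsection{A closed formula}
Until Section~\ref{sharp} we assume $k\geq s$. Put $G_{k,s}:=\sum_{n\geq0}G_n(\FF_{k,s})$, and
\[
a_t:=aq^{k-1-t},\qquad b_t:=zq^t,\qquad\Pi_i:=\prod_{t=0}^{i-1}H(a_t)E(b_t),\qquad\xi_j:=(aq^j+z)[k-j]_q.
\]
For $0\leq i<j\leq k$ we have $\xi_i-\xi_j=[j-i]_q(aq^i+zq^{k-j})\neq0$.

\begin{theorem}\label{closed}
For $k\geq s$,
\begin{equation}\label{divided}
G_{k,s}=[s]!_q\sum_{j=0}^s\frac{\Pi_{k-j}}{\prod_{0\leq i\leq s,\ i\neq j}(\xi_j-\xi_i)}.
\end{equation}
In particular $G_{k,0}=\Pi_k$, and for $s\geq1$,
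\begin{equation}\label{recursion}
(a+zq^{k-s})\,G_{k,s}=G_{k,s-1}-G_{k-1,s-1}\big|_{a\to aq}.
\end{equation}
\end{theorem}

\begin{proof}
Here $U=V=P$. So each $\TT_m$ preserves the space of column vectors whose entry at $R$ depends only on $|R|$. It acts there by an upper triangular matrix $\bar\TT_m$, indexed by $0,\dots,s$.

The matrix $\bar\TT_1$ is bidiagonal, with diagonal entries $\xi_0,\dots,\xi_s$ and superdiagonal entries $[s]_q,\dots,[1]_q$. Its eigenvalues are distinct. By Lemma~\ref{commute}, the product $\bar\TT_{\mu_l}\cdots\bar\TT_{\mu_1}$ is therefore $f(\bar\TT_1)$ for some polynomial $f$ over $\QQ(q,a,z)$. Comparing diagonal entries with \eqref{transfer} shows that $f(\xi_j)=\langle\Pi_{k-j},e_\mu\rangle$.

The $(0,s)$ entry of $f(\bar\TT_1)$ is $[s]!_q$ times the divided difference
\[
f[\xi_0,\dots,\xi_s]=\sum_j\frac{f(\xi_j)}{\prod_{i\neq j}(\xi_j-\xi_i)}.
\]
By \eqref{e-mu}, this proves \eqref{divided}.

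Replacing $(k,a)$ by $(k-1,aq)$ fixes every $a_t$, $b_t$ and $\Pi_i$, and sends $\xi_j$ to $\xi_{j+1}$. So \eqref{recursion} is the identity $(\xi_0-\xi_s)f[\xi_0,\dots,\xi_s]=f[\xi_0,\dots,\xi_{s-1}]-f[\xi_1,\dots,\xi_s]$.
\end{proof}

For $z=0$ and $k=s$, formula \eqref{divided} amounts to a known alternating sum for $\Delta'_{e_{k-1}}e_n$ at $t=0$; see \cite{GHRY} and \cite[Sec.~2]{Zhu}.

\subsection{An identity of words}
We remove the signs and denominators from \eqref{divided} by solving \eqref{recursion} in the ring of power series in the noncommuting letters $\sA$ and $\sD$. For $0\leq i\leq j\leq k-1$, define
\[
\sL_t:=(1-a_t\sA)^{-1}(1-b_t\sD)^{-1},\qquad\sJ_t:=\sA+q^t\sD,\qquad\sP_{i,j}:=\sL_i\,\sJ_1\,\sL_{i+1}\,\sJ_2\cdots\sJ_{j-i}\,\sL_j.
\]
By \eqref{ribbon} and the Pieri rule,
\begin{equation}\label{pieri}
H(a_t)E(b_t)=1+(a_t+b_t)\rib(\sL_t).
\end{equation}

\begin{lemma}\label{words}
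For $i<j$ we have
\[
(a_j+b_i)\,\sP_{i,j}=\sP_{i+1,j}+(a_i+b_i)\,\sL_i\,\sJ_0\,\sP_{i+1,j}-\sP_{i,j-1}.
\]
\end{lemma}

\begin{proof}
Let $\sN:=1+b_i\sA+a_i\sD+a_ib_i\sD\sA$. We have $\sL_t^{-1}=1-a_t\sA-b_t\sD+a_tb_t\sD\sA$, and the product $a_tb_t$ does not depend on $t$. Hence
\begin{equation}\label{N}
\sN=\sL_{i+t}^{-1}+(a_{i+t}+b_i)\,\sJ_t\qquad\text{for }0\leq t\leq j-i.
\end{equation}
It follows that $\sN\,\sL_{i+t}\,\sJ_t=\sJ_t\,\sL_{i+t}\,\sN$. Using this for $t=1,\dots,j-i-1$ in turn, we obtain
\[
\sL_i\,\sN\,\sP_{i+1,j}=\sL_i\,\sN\,(\sL_{i+1}\sJ_1)\cdots(\sL_{j-1}\sJ_{j-i-1})\,\sL_j=\sP_{i,j-1}\,\sN\,\sL_j.
\]
Now substitute \eqref{N} with $t=0$ on the left, and with $t=j-i$ on the right.
\end{proof}

\subsection{Segmented tableaux}

\begin{defn}
Let $T$ be a standard tableau with $n$ boxes. A {\em $(k,s)$-segmentation} of $T$ is a sequence $0\leq c_1\leq\dots\leq c_n\leq k-1$ such that
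\begin{itemize}
\item each of the values $k-s,\dots,k-1$ occurs, and
\item there is no $i$ with $c_{i-1}=c_i=c_{i+1}$, $i-1\in\Des(T)$ and $i\notin\Des(T)$.
\end{itemize}
Its weight is
\[
\wt(T,c):=\prod_{\substack{0\leq t<k-s\\ t\text{ occurs in }c}}(q^{k-1-t}+zq^t)\cdot\prod_{i=1}^{n-1}
\begin{cases}
q^{k-1-c_i}&c_i=c_{i+1},\ i\notin\Des(T),\\
z\,q^{c_i}&c_i=c_{i+1},\ i\in\Des(T),\\
q^{c_{i+1}-k+s}&k-s\leq c_i<c_{i+1},\ i\in\Des(T),\\
1&\text{otherwise.}
\end{cases}
\]
\end{defn}

Cuttings of a word into unimodal pieces are familiar from Stembridge's enriched $P$-partitions \cite{Stembridge}.

\begin{theorem}\label{schur}
For all $k\geq1$ and $0\leq s\leq\min(n,k)$,
\[
\grFrob(\WWW_{n,k,s};q,z)=\sum_T\Big(\sum_c\wt(T,c)\Big)\,s_{\sh(T)},
\]
where $T$ ranges over the standard tableaux with $n$ boxes and $c$ ranges over the $(k,s)$-segmentations of $T$.
\end{theorem}

\begin{proof}
We have $G_{k,0}=\Pi_k$. We claim that for $s\geq1$,
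\begin{equation}\label{product}
G_{k,s}=\Pi_{k-s}\cdot\rib(\sP_{k-s,k-1}).
\end{equation}
Put $i=k-s$ and $j=k-1$, so that $a+zq^{k-s}=a_j+b_i$. For $s=1$, the right-hand side of \eqref{recursion} is $\Pi_k-\Pi_{k-1}$, and the claim follows from \eqref{pieri}. For $s\geq2$, induction on $s$ and \eqref{recursion} give
\begin{align*}
(a_j+b_i)\,G_{k,s}&=\Pi_{i+1}\rib(\sP_{i+1,j})-\Pi_i\rib(\sP_{i,j-1})\\
&=\Pi_i\cdot\rib\big(\sP_{i+1,j}+(a_i+b_i)\sL_i\sJ_0\sP_{i+1,j}-\sP_{i,j-1}\big),
\end{align*}
where the second line uses \eqref{pieri} and \eqref{ribbon}. Lemma~\ref{words} now proves the claim.

Set $a=1$, and expand $\Pi_{k-s}$ by \eqref{pieri} and \eqref{ribbon}. A term of $G_{k,s}$ then chooses which values $t<k-s$ occur, a word $\sA\cdots\sA\sD\cdots\sD$ from $\sL_t$ for each value $t$ that occurs, and one letter between each two consecutive words. These choices are exactly a descent set together with a segmentation, and the coefficient of the term is the weight defined above. Theorem~\ref{hilbert} completes the proof.
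\end{proof}

\begin{example}
We compute the coefficient of $s_{22}$ for $\WWW_{4,2,2}$. The tableau with descent set $\{2\}$ has segmentations $0011$ and $0001$, of weights $q^2$ and $qz$. The tableau with descent set $\{1,3\}$ has segmentations $0111$ and $0011$, of weights $q^2z$ and $qz^2$. The coefficient is $q^2+(q+q^2)z+qz^2$.

When $n=k=s$, every tableau has one segmentation, of weight $q^{\mathrm{maj}(T)}$. This is the Lusztig--Stanley formula for the coinvariant ring.
\end{example}

\subsection{The hypothesis $k\geq s$}\label{sharp}
The inner sum in Theorem~\ref{schur} depends only on $\Des(T)$. No formula of this kind covers all parameters.

\begin{proposition}\label{no-ribbon}
The Frobenius image of the piece of $\WWW_{6,2,4}$ in $x$-degree $6$ and $\theta$-degree $0$ is not a nonnegative combination of ribbon Schur functions.
\end{proposition}

\begin{proof}
Let $G=\grFrob(\WWW_{6,2,4};q,0)$. Formula \eqref{e-mu} gives $\langle G,e_6\rangle=\langle G,e_{51}\rangle=0$ and
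\begin{gather*}
\langle G,e_{42}\rangle=q^7,\qquad\langle G,e_{411}\rangle=q^6+2q^7+q^8,\qquad\langle G,e_{33}\rangle=q^6+q^7,\\
\langle G,e_{321}\rangle=q^4+3q^5+5q^6+4q^7+q^8,\qquad\langle G,e_{222}\rangle=q^3+3q^4+8q^5+8q^6+6q^7+q^8.
\end{gather*}
Inverting the Kostka matrix, the coefficient of $q^6$ in $G$ contains $s_{2211}$, $s_{3111}$, $s_{222}$, $s_{321}$, $s_{33}$ with multiplicities $0,1,1,3,0$.

The standard tableaux of shape $222$ have descent sets $\{2,4\}$, $\{1,3,5\}$, $\{1,3,4\}$, $\{2,3,5\}$ and $\{1,2,4,5\}$. The first two also occur for shape $33$, and the last three for shape $2211$. So every ribbon Schur function containing $s_{222}$ contains $s_{33}$ or $s_{2211}$.
\end{proof}

\section{A Manifold of Reflection Factorizations}\label{Geometry}

In this section $k\geq s$, and cohomology has rational coefficients. Let $X:=\PP^{k-1}\times S^1$. A point $(L,\zeta)\in X$ determines the unitary reflection $\rho$ of $\CC^k$ which acts by $\zeta$ on the line $L$ and fixes $L^\perp$; we allow $\zeta=1$. We identify $H^\bullet(X^n)$ with $\Omega_n/\langle x_1^k,\dots,x_n^k\rangle$, where $x_i$ has degree $2$ and $\theta_i$ has degree $1$.

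\begin{defn}
Let $\YY_{n,k,s}\subseteq X^n$ be the set of points whose reflections satisfy $\rho_1\cdots\rho_nw=-w$ for all $w\in\CC^s\subseteq\CC^k$.
\end{defn}

Thus $\YY_{n,k,s}$ is a fiber of the map $\mu:X^n\to U(k)/U(k-s)$ which restricts $\rho_1\cdots\rho_n$ to $\CC^s$.

\begin{lemma}\label{regular}
The map $\mu$ is a submersion at every point of $\YY_{n,k,s}$.
\end{lemma}

\begin{proof}
Put $g=\rho_1\cdots\rho_n$ and $h_i=\rho_{i+1}\cdots\rho_n$, so that $g^{-1}dg=\sum_ih_i^{-1}(\rho_i^{-1}d\rho_i)h_i$. If $\zeta_i\neq1$, the image of $\rho_i^{-1}d\rho_i$ has orthogonal complement $\{\eta\in\mathfrak u(k):\eta L_i=0\}$. So any $\eta$ orthogonal to the image of $g^{-1}dg$ kills the lines $h_i^{-1}L_i$ with $\zeta_i\neq1$.

The span of these lines contains the image of $1-g^{-1}=\sum_ih_i^{-1}(1-\rho_i^{-1})$, which contains $\CC^s$. Hence $\eta\in\mathfrak u(k-s)$. It follows that $\mathfrak u(k-s)$ and the image of $g^{-1}dg$ together span $\mathfrak u(k)$.
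\end{proof}

\begin{lemma}\label{betti}
We have $\dim H^\bullet(\YY_{n,k,s})\leq|\OSP_{n,k,s}|$.
\end{lemma}

\begin{proof}
Let $\iota:\CC^s\to\CC^k$ be the inclusion, and let $\varphi:\CC^s\to\CC^k$ be any isometric embedding. The kernel $K$ and the image $I$ of $\varphi-\iota$ are orthogonal in $\CC^k$. Put $m=\dim I$. If the unit vector $e$ spans $L$, then
\[
(\rho\varphi-\iota)w=(\varphi-\iota)w+(\zeta-1)\langle\varphi w,e\rangle\, e.
\]
If $L\not\subseteq I$, the kernel of this map is $\{w\in K:(\zeta-1)\langle w,e\rangle=0\}$. If $e=(\varphi-\iota)w_0$, the kernel contains $K$, and is larger exactly when $\zeta=\zeta_L:=1-1/\langle\varphi w_0,e\rangle$. This number has modulus one, because $\langle\varphi w_0,e\rangle$ has real part $1/2$.

So $X$ splits into the following five pieces, each closed in the union of itself and the later ones. The last column gives the total dimension of compactly supported cohomology.
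\[
\begin{array}{l|c|c}
\text{piece}&\mathrm{rank}(\rho\varphi-\iota)&\dim H_c^\bullet\\\hline
L\subseteq I,\ \zeta=\zeta_L&m-1&m\\
L\subseteq I,\ \zeta\neq\zeta_L&m&m\\
L\subseteq K^\perp,\ L\not\subseteq I&m&2(k-s)\\
L\not\subseteq K^\perp,\ \zeta=1&m&s-m\\
L\not\subseteq K^\perp,\ \zeta\neq1&m+1&s-m
\end{array}
\]
Each piece is a projective space, or a difference of nested projective spaces, times a point, an open interval or a circle. As $\varphi$ varies with $m$ fixed, each piece forms a fiber bundle associated with the complex vector bundles $I\subseteq K^\perp$. Its monodromy on $H_c^\bullet$ is therefore trivial.

Start from $\varphi=-\iota$, which has $m=s$, and apply $\rho_n,\dots,\rho_1$ in turn. A point lies in $\YY_{n,k,s}$ exactly when the final value of $m$ is $0$. Recording the piece used at each step stratifies $\YY_{n,k,s}$ by iterated bundles of the above kind. By the Leray spectral sequence and the long exact sequence for $H_c^\bullet$, the dimension of $H^\bullet(\YY_{n,k,s})$ is at most the weighted number of $n$-step walks from $s$ to $0$. Here a step from $m$ down, level, or up has weight $m$, $2k-s$, or $s-m$ respectively.

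These walks count the words of length $n$ on $2k$ letters in which each of $s$ special letters occurs an odd number of times; the height $m$ is the number of special letters used an even number of times so far. Their exponential generating function is
\[
(\sinh y)^s\,e^{(2k-s)y}=\Big(\frac{e^{2y}-1}{2}\Big)^se^{2(k-s)y},
\]
which is also that of $|\OSP_{n,k,s}|$.
\end{proof}

\begin{theorem}\label{manifold}
For $k\geq s$, the space $\YY_{n,k,s}$ is a closed orientable manifold, and restriction from $X^n$ induces a ring isomorphism $\WWW_{n,k,s}\cong H^\bullet(\YY_{n,k,s})$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{regular}. That lemma also shows that the Poincar\'e dual of $\YY_{n,k,s}$ is the pullback under $\mu$ of the class of a point.

We use the following classical facts \cite[Ch.~IV]{SE}. The ring $H^\bullet(U(k))$ is an exterior algebra on primitive classes $y_0,\dots,y_{k-1}$, where $y_j$ pulls back to $\pm x^j\theta$ on $X$. The point class of $U(k)/U(k-s)$ pulls back to $\pm y_{k-s}\cdots y_{k-1}$ on $U(k)$. By primitivity,
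\[
\lambda(f):=\int_{\YY_{n,k,s}}f=\pm\int_{X^n}f\cdot\prod_{j=k-s}^{k-1}\big(x_1^j\theta_1+\dots+x_n^j\theta_n\big).
\]
This functional satisfies the hypotheses of Lemma~\ref{functional}. So the kernel of $\Omega_n\to H^\bullet(\YY_{n,k,s})$ is contained in $\ann\delta_{n,k,s}$. By Theorem~\ref{hilbert}, the image has dimension at least $|\OSP_{n,k,s}|$. By Lemma~\ref{betti}, the map is onto and its kernel is exactly $\ann\delta_{n,k,s}$.
\end{proof}

\section{Conclusion}\label{Conclusion}

Theorem~\ref{frobenius} determines the bigraded Frobenius image of every module $\WWW_{n,k,s}$. Our positive Schur rule and our geometric model, however, are limited to $k\geq s$.

\begin{problem}
For $k<s$, find a positive rule for the Schur expansion of $\grFrob(\WWW_{n,k,s};q,z)$, and a manifold with cohomology ring $\WWW_{n,k,s}$.
\end{problem}

By Proposition~\ref{no-ribbon}, such a rule must use more than the descent set of a tableau. We also have not extended the monomial basis or the presentation of \cite{RW2} to $k<s$.

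Two other questions of Rhoades and Wilson are not settled here. One is the unimodality conjecture of \cite{RW1}. The other is \cite[Problem~6.2]{RW2}, which asks for a major index statistic and a matching basis of descent monomials. The weights in Theorem~\ref{schur} extend the major index, which suggests the following form of that problem.

\begin{problem}
For $k\geq s$, find a monomial basis of $\WWW_{n,k,s}$ which extends the descent basis of the coinvariant ring and whose bidegrees are given by the weights of segmentations.
\end{problem}

\end{document}
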